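\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title{On conjugating traceless integer matrices into Bohr sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem, due to Fish and to Bj\"orklund-Bulinski, that a Bohr-zero non-periodic set of traceless integer matrices meets every $SL_d(\Z)$-conjugacy class of such matrices. The conjugating matrix is a single transvection, taken from an explicit family. The only analytic ingredients are the Weierstrass approximation theorem and one quadratic exponential sum, which we estimate from scratch.
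\end{abstract}
\maketitle

\section{Introduction}

Fix $d \geq 2$. We write $\Lambda = Mat_d^0(\Z)$ for the additive group of $d \times d$ integer matrices of trace zero, and $\T^n = \R^n/\Z^n$. A \textit{non-periodic Bohr set} in a countable abelian group $G$ is a set of the form $\tau^{-1}(U)$, where $\tau : G \to \T^n$ is a homomorphism with dense image and $U \subset \T^n$ is open. It is \textit{Bohr-zero} when $0 \in U$. A \textit{character} is a homomorphism to the unit circle.

Our purpose is to give a simple proof of the following theorem of Fish \cite{Fi}.
\medskip

\noindent \textbf{Main Theorem.} \textit{If $B \subset \Lambda$ is a Bohr-zero non-periodic set, then every $C \in \Lambda$ can be written as $C = g^{-1}Ag$ with $A \in B$ and $g \in SL_d(\Z)$.}
\medskip

Fish deduced this from the theorem of Bourgain-Furman-Lindenstrauss-Mozes \cite{BFLM} on random walks on tori. An independent proof by Bj\"orklund and Bulinski \cite{BB} relies on the work of Benoist-Quint, as did the earlier result of Bj\"orklund and Fish \cite{BF} on difference sets. The simplest previous proof known to us, and the closest to ours, is that of Bulinski and Fish \cite[Theorem 1.5 and Remark 1.6]{BuF}, which applies to every irreducible group generated by finitely many unipotents. They obtain the irreducibility of the adjoint action from Zariski density. They then compose powers of the generators, as many times as a descending chain argument requires, to produce a polynomial curve in the conjugacy class that lies in no affine hyperplane. Such a curve has degree at least $d^2-1$, and they apply to it Weyl's theorem for polynomials of arbitrary degree.

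We keep their idea of averaging characters along unipotent orbits, but we do not need such a curve. To detect a visit to a given open set takes only finitely many characters, and for finitely many characters the orbit of $C$ under one well chosen transvection is enough. That orbit is a parabola, whatever $d$ is. Thus we use no generators, no irreducibility, no composition of unipotents and no exponential sums of degree above two. We also obtain a little more: $g$ can be chosen with $g - I$ of rank at most one.

Let us recall the consequences drawn in \cite{Fi}.

\begin{cor}
Every characteristic polynomial of an element of $\Lambda$ is attained on any Bohr-zero non-periodic subset of $\Lambda$. If $B \subset \Z$ is a Bohr-zero non-periodic set, then every integer equals $xy - z^2$ for some $x,y,z \in B$.
\end{cor}

\noindent The first claim is immediate. For the second, apply the first to the set of matrices $\left[\begin{smallmatrix} z & -y \\ x & -z \end{smallmatrix}\right]$ with $x,y,z \in B$, and take determinants.
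\medskip

We now define the transvections. For $s \in \Z$, let $v,w \in \Z^d$ be the column vectors, indexed by $0,\ldots,d-1$, with coordinates
\[
v_i = s^i \ \ (0 \leq i < d), \qquad
w_j = s^{d(j-1)} \ \ (1 \leq j < d), \qquad
w_0 = -\sum_{j=1}^{d-1} v_j w_j ,
\]
where $s^0 = 1$. Put $E_s = v w^{\top}$. For example, $E_s = \left[\begin{smallmatrix} -s & 1 \\ -s^2 & s \end{smallmatrix}\right]$ when $d=2$. Since $w^{\top}v = 0$, we have $E_s \in \Lambda$ and $E_s^2 = 0$. Hence for $t \in \Z$ the matrix $I + tE_s$ lies in $SL_d(\Z)$ and has inverse $I - tE_s$. We consider the following conjugates of $C \in \Lambda$:
\[
C_{s,t} = (I + tE_s)\, C\, (I - tE_s).
\]
Everything in the paper rests on the next statement, proved in Section \ref{sec3}.

\begin{thm}\label{key}
Let $C \in \Lambda$ be non-zero, and let $\chi$ be a character of $\Lambda$ of infinite order. Then for all but finitely many $s \in \Z$,
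\[
\frac{1}{N}\sum_{t=1}^N \chi(C_{s,t}) \to 0 \quad \mbox{as } N \to \infty.
\]
\end{thm}

Theorem \ref{key} also yields the spectral statement from which Main Theorem is derived in \cite{Fi}. We record it for comparison only, since our proof of Main Theorem does not use it. For a finite measure $\nu$ on the dual group $\widehat{\Lambda}$ and $h \in \Lambda$, write $\widehat{\nu}(h) = \int \chi(h)\, d\nu(\chi)$.

\begin{thm}\label{spectral}
Let $\nu$ be a finite non-negative Borel measure on $\widehat{\Lambda}$ that has an atom at the trivial character and at no other character of finite order. Then for every $C \in \Lambda$ there are $s,t \in \Z$ with $\re \widehat{\nu}(C_{s,t}) > 0$.
\end{thm}

We deduce Main Theorem from Theorem \ref{key} at once.
\medskip

\noindent \textbf{Proof of Main Theorem.}
Write $B = \tau^{-1}(U)$. If $C = 0$, take $A = 0$ and $g = I$. Assume that $C \neq 0$.

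Choose a continuous real function $f$ on $\T^n$ that vanishes outside $U$ and has Haar integral $3$. By the Weierstrass theorem, there is a real trigonometric polynomial $p$ with $|p - (f-1)| \leq 1$. Then $p \leq 0$ outside $U$, and $\int p \geq 1$.

The function $p - \int p$ is a linear combination of finitely many non-trivial characters $\psi$ of $\T^n$. Each $\psi$ maps $\T^n$ onto the circle and $\tau$ has dense image, so $\psi \circ \tau$ has infinite order. Hence we can fix one $s$ for which the conclusion of Theorem \ref{key} holds for all these $\psi \circ \tau$. For this $s$,
\[
\frac{1}{N}\sum_{t=1}^N p\big(\tau(C_{s,t})\big) \to \int p \geq 1 .
\]
So $p(\tau(C_{s,t})) > 0$ for some $t$, which forces $\tau(C_{s,t}) \in U$. Take $A = C_{s,t}$ and $g = I + tE_s$.
\qed
\medskip

\noindent The hypothesis $0 \in U$ was needed only for $C = 0$. For other $C$, any non-empty open set $U$ will do.
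\medskip

\noindent \textit{Organisation of the paper.} Section \ref{sec2} contains two lemmas, one on the matrices $E_s$ and one on quadratic sums. Theorems \ref{key} and \ref{spectral} are proved in Section \ref{sec3}.

\section{Square-zero matrices and quadratic sums}
\label{sec2}

Let $r = d^2-1$ be the rank of $\Lambda$. The first lemma says that the matrices $E_s$ form a \textit{haystack}, in the terminology of Bj\"orklund and Fish \cite[Definition 2.2]{BF2}. They used haystacks to find a direction in a lattice on which most characters are non-trivial, and we use ours in the same way. What is particular to our haystack is that it consists of square-zero matrices of rank one. The exponents in $v$ and $w$ are spaced as in Kronecker's substitution, a device that also appears in \cite{BuF}.

\begin{lem}\label{span}
For any $r$ distinct integers $s$, the matrices $E_s$ span the space $Mat_d^0(\R)$ of real traceless matrices.
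\end{lem}
\begin{proof}
The $r$ entries in positions $(i,j) \neq (0,0)$ are coordinates on $Mat_d^0(\R)$. The $(i,j)$ entry of $E_s$ is $v_i w_j$, a polynomial in $s$. For $j \geq 1$ it equals $s^{i + d(j-1)}$, so these entries have degrees $0,1,\ldots,d^2-d-1$, each occurring once. Since $w_0$ has degree $d^2-d-1$, the entries $v_i w_0$ with $i \geq 1$ have degrees $d^2-d,\ldots,d^2-2$.

The $r$ coordinates of $E_s$ thus have the distinct degrees $0,\ldots,r-1$. So a non-zero linear functional on $Mat_d^0(\R)$, evaluated at $E_s$, is a non-zero polynomial in $s$ of degree less than $r$. It cannot vanish at $r$ points.
\end{proof}

The second lemma is the quadratic case of Weyl's theorem \cite{We}. We include the standard proof, due to van der Corput.

\begin{lem}\label{weyl}
Let $\xi,\zeta$ be complex numbers of modulus one, where $\zeta$ is not a root of unity. Then $\frac{1}{N}\sum_{t=1}^N \xi^t \zeta^{t^2} \to 0$ as $N \to \infty$.
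\end{lem}
\begin{proof}
Put $z_t = \xi^t\zeta^{t^2}$ and fix $H \geq 1$. For $h \neq k$, the sequence $t \mapsto z_{t+h}\overline{z_{t+k}}$ is a geometric progression with ratio $\zeta^{2(h-k)} \neq 1$, so its partial sums are bounded. Also, replacing $z_t$ by $z_{t+h}$ with $1 \leq h \leq H$ changes $\sum_{t=1}^N z_t$ by at most $2H$. By the Cauchy-Schwarz inequality,
\begin{align*}
\limsup_{N \to \infty} \Big| \frac{1}{N}\sum_{t=1}^N z_t \Big|^2
&= \limsup_{N \to \infty} \Big| \frac{1}{N}\sum_{t=1}^N \frac{1}{H}\sum_{h=1}^H z_{t+h} \Big|^2 \\
&\leq \frac{1}{H^2}\sum_{h,k=1}^H \lim_{N \to \infty} \frac{1}{N}\sum_{t=1}^N z_{t+h}\overline{z_{t+k}} = \frac{1}{H}.
\end{align*}
Now let $H \to \infty$.
\end{proof}

Some quadratic input is to be expected in any proof. For $d=2$, the conjugates of $\left[\begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix}\right]$ have off-diagonal entries $a^2$ and $-b^2$ with $a,b$ coprime. So Main Theorem contains the result of Hardy and Littlewood that $q^2\alpha$, $q \geq 1$, comes arbitrarily close to an integer for every irrational $\alpha$.

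\section{Proofs of Theorems \ref{key} and \ref{spectral}}
\label{sec3}

\noindent \textbf{Proof of Theorem \ref{key}.}
Let $c_s = \tr(E_sC) = w^{\top}Cv$, which is an integer. Then $E_sCE_s = v(w^{\top}Cv)w^{\top} = c_sE_s$, and therefore
\[
C_{s,t} = C + t\,(E_sC - CE_s) - t^2 c_s E_s .
\]
It follows that $\chi(C_{s,t}) = \chi(C)\,\xi^t\zeta^{t^2}$, where $\xi = \chi(E_sC - CE_s)$ and $\zeta = \chi(E_s)^{-c_s}$. By Lemma \ref{weyl}, the averages tend to zero unless $c_s = 0$ or $\chi(E_s)$ is a root of unity. We check that each of these happens for fewer than $r$ values of $s$.

The functional $X \mapsto \tr(XC)$ on $Mat_d^0(\R)$ is non-zero, since it is positive at $X = C^{\top}$. By Lemma \ref{span}, it cannot vanish at $E_s$ for $r$ values of $s$.

Suppose that $\chi(E_s)$ is a root of unity for $r$ values of $s$. Then some power $\chi^m$, $m \geq 1$, is trivial on the subgroup generated by these $E_s$. By Lemma \ref{span}, this subgroup has finite index $k$ in $\Lambda$. Hence $\chi^{mk} = 1$, although $\chi$ has infinite order.
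\qed
\medskip

The proof of Main Theorem is now complete. The rest of the section concerns difference sets.
\medskip

\noindent \textbf{Proof of Theorem \ref{spectral}.}
We have $\widehat{\nu}(0) = \nu(\widehat{\Lambda}) > 0$, so assume that $C \neq 0$. Put
\[
\varphi_s(\chi) = \limsup_{N \to \infty} \Big| \frac{1}{N}\sum_{t=1}^N \chi(C_{s,t}) \Big| \in [0,1].
\]
There are only countably many characters of finite order, so $\nu$-almost every $\chi \neq 1$ has infinite order. For such $\chi$, Theorem \ref{key} gives $\varphi_s(\chi) = 0$ for all large $s$. By dominated convergence, we can fix $s$ with $\int_{\chi \neq 1} \varphi_s \, d\nu < \nu(\{1\})$. By Fatou's lemma,
\[
\liminf_{N \to \infty} \frac{1}{N}\sum_{t=1}^N \re \widehat{\nu}(C_{s,t}) \geq \nu(\{1\}) - \int_{\chi \neq 1} \varphi_s \, d\nu > 0 ,
\]
so some term of the sum is positive.
\qed
\medskip

Let $B \subset \Lambda$ have upper Banach density $d^*(B) > 0$. Furstenberg's correspondence principle \cite{Fu} and Bochner's theorem attach to $B$ a spectral measure $\nu$ with $\nu(\{1\}) \geq d^*(B)^2$ and $0 \leq \widehat{\nu}(h) \leq d^*(B \cap (B+h))$ for all $h \in \Lambda$. If $\nu$ has no atom at a non-trivial character of finite order, then Theorem \ref{spectral} shows that $B - B$ meets every conjugacy class in $\Lambda$. This is \cite[Theorem 1.1]{Fi}.

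The piecewise version \cite[Theorem 1.3]{Fi} draws the same conclusion for $B = \tau^{-1}(U) \cap T$, where $\tau^{-1}(U)$ is a non-empty non-periodic Bohr set and $d^*(T) = 1$. It follows directly from Main Theorem. Indeed, if $\tau(h) \in U - U$, then $U \cap (U + \tau(h))$ is open and non-empty, so finitely many translates of its preimage cover $\Lambda$. This preimage therefore meets $T \cap (T+h)$, which contains a translate of every finite set. Hence $h \in B - B$, and so $B-B$ contains the Bohr-zero non-periodic set $\tau^{-1}(U-U)$.

Our method says nothing about the equidistribution of random walks, which is also established in \cite{Fi}.

\begin{thebibliography}{9}

\bibitem{BB} M. Bj\"orklund and K. Bulinski, \textit{Twisted patterns in large subsets of $\Z^N$}, arXiv:1512.01719.

\bibitem{BF} M. Bj\"orklund and A. Fish, \textit{Characteristic polynomial patterns in difference sets of matrices}, Bull. Lond. Math. Soc. \textbf{48} (2016), 300--308.

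\bibitem{BF2} M. Bj\"orklund and A. Fish, \textit{Simplices in large sets and directional expansion in ergodic actions}, arXiv:2401.03724.

\bibitem{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes, \textit{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. \textbf{24} (2011), 231--280.

\bibitem{BuF} K. Bulinski and A. Fish, \textit{Twisted recurrence via polynomial walks}, arXiv:1706.07921.

\bibitem{Fi} A. Fish, \textit{On Bohr sets of integer-valued traceless matrices}, arXiv:1512.01702.

\bibitem{Fu} H. Furstenberg, \textit{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{We} H. Weyl, \textit{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
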